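\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\eps{\varepsilon}
\def\f{\varphi}
\def\cR{\mathcal{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\dist{\mathrm{dist}}
\def\proof{\noindent\textbf{Proof. }}
\def\QED{\hfill$\square$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{The size of the weighted Rellich constant\\ in $L^p$ and on clamped cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $L^2(\R^n)$ the best constant in the Rellich inequality with a power weight is given by the distance from a resonance. We show that in $L^p$ this distance has to be divided by the $L^p$ norm of a spherical harmonic projection, up to at most one logarithm. We then find the order of the constant, uniformly in the weight. We do so for all $1\le p\le\infty$ if $n\le3$, and for $|\frac12-\frac1p|>\frac1{2(n-1)}$ if $n\ge4$. For the other exponents we find the exact power of growth. For $n\ge4$, part of this relies on the recently obtained Bochner--Riesz theorem on spheres. We also prove that the $L^2$ constant with weight $|x|^\alpha$ and Dirichlet conditions on a nondegenerate cone is asymptotic to $\pi^2\alpha^2/L^2$, where $L$ is the length of the longest geodesic arc in the cross-section.
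\\ \\
\textit{Keywords:} Rellich inequality, weight, spherical harmonics, Bochner--Riesz means\\
\textit{2020 Mathematics Subject Classification:} 26D10, 42B15, 35A23
\end{abstract}

\section*{Introduction}

Let $n\ge2$ and $\alpha\in\R$, and let $\cC_\Sigma\subset\R^n$ be the cone over an open set $\Sigma\subseteq\S:=\S^{n-1}$. For $1\le p\le\infty$ we study the infimum of
$$
\frac{\big\||x|^{\alpha/2}\Delta u\big\|_{L^p(\cC_\Sigma)}}{\big\||x|^{\alpha/2-2}u\big\|_{L^p(\cC_\Sigma)}}
$$
over two classes of nonzero $C^2$ functions.
\begin{itemize}
\item[(i)] In the \emph{Navier case}, $u$ vanishes on $\partial\cC_\Sigma$ and near $0$ and $\infty$. The infimum is denoted by $\cR^N_p(\cC_\Sigma;\alpha)$.
\item[(ii)] In the \emph{Dirichlet case}, $u$ has compact support in $\cC_\Sigma$. The infimum is denoted by $\cR^D_p(\cC_\Sigma;\alpha)$.
\end{itemize}
On $\R^n\setminus\{0\}$ the two numbers agree, and we write $\cR_p(\alpha)$. We put
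$$
\rho=\frac{n-2}2,\qquad \nu_j=j+\rho,\qquad
\tau=\Big|\frac{\alpha-2}2+\frac np-\frac n2\Big|,\qquad \gamma=\rho^2-\tau^2 .
$$
If $\Lambda(\Sigma)$ is the Dirichlet spectrum of $-\Delta_\sigma$ on $\Sigma$, the distance from resonance on the whole space is
$$
d:=\dist(-\gamma,\Lambda(\S))=\min_{j\ge0}|\nu_j^2-\tau^2| .
$$

The main theorem of Caldiroli and Musina \cite{CM} concerns $\mu_N=(\cR_2^N)^2$ and $\mu_D=(\cR_2^D)^2$. For a domain $\Sigma$ of class $C^2$ it states that
$$
\mu_N(\cC_\Sigma;\alpha)=\dist(-\gamma,\Lambda(\Sigma))^2,\qquad
\mu_D(\cC_\Sigma;\alpha)>\mu_N(\cC_\Sigma;\alpha)\quad\text{if }\Sigma\ne\S .
$$
In particular $\cR_2(\alpha)=d$. We ask what replaces this formula for $p\neq2$, and how large $\mu_D$ is.

On the first question, Okazawa \cite{Oka}, Davies and Hinz \cite{DH} and Mitidieri \cite{Mit} showed that $\cR_p(\alpha)=d$ on the bounded interval of weights where $\gamma>0$. Metafune, Sobajima and Spina \cite{MSS} proved that $\cR_p(\alpha)>0$ if and only if $d>0$, for every $p$. They also estimated the constant from above and below. To our knowledge, its order of magnitude over the whole range of weights has not been determined. Set
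$$
h_p=\Big|\frac12-\frac1p\Big|,\qquad \delta(p)=(n-1)h_p-\frac12 .
$$
We prove (Theorem \ref{T:order}) that, with constants independent of $\alpha$,
$$
\cR_p(\alpha)\asymp\begin{cases}
d&\text{if }n=2,\\
d\,(2+\tau)^{-\delta(p)}&\text{if }n\ge3\text{ and }\delta(p)>0,\\
d\,\big(\log(2+\tau)\big)^{-h_p}&\text{if }n=3\text{ and }\delta(p)\le0 .
\end{cases}
$$
In the remaining case $n\ge4$, $\delta(p)\le0$, we obtain for every $\eps>0$
$$
d\,(2+\tau)^{-\eps}\lesssim\cR_p(\alpha)\lesssim d\,\big(\log(2+\tau)\big)^{-(n-2)h_p}.
$$
Hence $\cR_p(\alpha)$ is comparable to $d$ for all weights exactly when $p=2$ or $n=2$. If $\delta(p)>1$, it even tends to zero as $|\alpha|\to\infty$. The basis for these estimates is Theorem \ref{T:main}, which compares $\cR_p(\alpha)$ with $d/\|H_k\|_{L^p\to L^p}$ for all $p$. Here $H_k$ is the projection onto the eigenspace nearest to resonance.

For $n\ge4$ and $0<h_p\le1/(n+1)$, and only there, the lower bounds use the Bochner--Riesz theorem on the sphere:
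\begin{equation}\tag{BR}
\sup_{R>0}\big\|(1+R^{-2}\Delta_\sigma)_+^{\eps}\big\|_{L^q(\S)\to L^q(\S)}<\infty
\quad\text{for all }\eps>0,\qquad q:=\frac{2(n-1)}{n-2}.
\end{equation}
Zhang \cite[Theorem A.1]{Zh} derives (BR) from the Euclidean local smoothing estimate, which was proved in 2026 by OpenAI; see \cite[Theorem 1.1]{Wa}. These works are preprints, so we indicate where (BR) is used. Some input of this strength is unavoidable (Remark \ref{R:converse}).

The inequality under study is a Carleman inequality with equal exponents. The kernel we use is that of Jerison and Kenig \cite{JK}, and its link with the projections $H_k$ is due to Jerison \cite{Je}. Bounds for $H_k$ are due to Sogge \cite{So} and to Kwon and Lee \cite{KL}. The dependence on $\tau$ in a range of $L^p$--$L^r$ Carleman inequalities is tracked in \cite{MZ}. The new point here is an exact expression of the kernel through a \emph{single} projection, which gives estimates in both directions. We also remove the $\eps$-loss that (BR) leaves, by adapting an argument of Tao \cite{Tao} (see also \cite{GHI}).

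On the second question, Yessirkegenov \cite{Ye} has computed $\mu_D$ on the half-space by separation of variables. We treat arbitrary open sets $\Sigma$. Let $L(E)$ be the supremum of the lengths of the geodesic arcs in $E\subseteq\S$, with $L(E)=\infty$ if $E$ contains a great circle. Theorem \ref{T:clamped} gives
$$
\lim_{|\alpha|\to\infty}\frac{\mu_D(\cC_\Sigma;\alpha)}{\alpha^2}=\frac{\pi^2}{L(\Sigma)^2}
\qquad\text{if }L(\Sigma)=L(\overline\Sigma)<\infty .
$$
By contrast, $\mu_N$ vanishes along an unbounded sequence of weights. If $\Sigma$ contains a great circle, then $\mu_D$ is exponentially close to the constant of the whole space. The longest ray plays a similar part in the resolvent bounds of Galkowski, Spence and Wunsch \cite{GSW}.

Several points remain open. For $p\ne2$ we obtain orders of magnitude and not exact values, and among Navier cones we treat only $\R^n\setminus\{0\}$ and half-spaces. We do not identify the subpolynomial factor when $n\ge4$ and $\delta(p)\le0$. If $L(\Sigma)<L(\overline\Sigma)$, our two bounds for $\mu_D$ do not match.

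Section \ref{S:sphere} collects the estimates on the sphere. Section \ref{S:Lp} contains the main $L^p$ theorems, and Section \ref{S:appl} applies them to half-spaces and cones. Section \ref{S:clamped} is about $\mu_D$.

\section{Auxiliary estimates on the sphere}\label{S:sphere}

The sphere carries its invariant probability measure, and $B(x,r)$ is a geodesic ball. We put $D=(-\Delta_\sigma+\rho^2)^{1/2}$. Then $D=\nu_j$ on the space $\cH_j$ of spherical harmonics of degree $j$, and $H_j$ is the orthogonal projection onto $\cH_j$. We identify an operator with its kernel and write $\|T\|$ for its norm on $L^p(\S)$. Functions may be complex valued, which does not change the best constants. Implicit constants depend only on $n$, $p$ and the small exponents $\eps,\eta$ that appear.

In this section $n\ge3$ and $k\ge1$. For $x,y\in\S$ we write $c=x\cdot y$ and $z=x-y$. The kernel of $H_k$ is $Z_k(c)=\nu_kC_k(c)/\rho$, where $C_k$ is the Gegenbauer polynomial of index $\rho$. One has $\|Z_k\|_2^2=Z_k(1)\asymp k^{2\rho}$. By \cite[Theorem 8.21.13]{Sz}, there is $\kappa_n>0$ such that for $1/k\le\theta\le\pi-1/k$
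\begin{equation}\label{eq:szego}
Z_k(\cos\theta)=\kappa_n\Big(\frac k{\sin\theta}\Big)^{\rho}\Big[\cos\Big(\nu_k\theta-\frac{\rho\pi}2\Big)+O\Big(\frac1{k\sin\theta}\Big)\Big].
\end{equation}
Let $\nabla_x$ be the tangential gradient, with Cartesian components $\partial_i$. Since $z\cdot\nabla_xC_k=-(1-c^2)C_k'$, the classical identities \cite[(4.7.27)]{Sz} read
\begin{equation}\label{eq:ladder}
z\cdot\nabla_xC_k=(k+1)C_{k+1}-(k+2\rho)cC_k=kcC_k-(k+2\rho-1)C_{k-1}.
\end{equation}
The interior estimates for the harmonic extension of $Y\in\cH_k$, on a Euclidean ball of radius $1/(2k)$, give
\begin{equation}\label{eq:mean}
|Y(x)|+k^{-1}|\nabla Y(x)|\lesssim k^{n-1}\int_{B(x,1/k)}|Y| .
\end{equation}

For a geodesic ball $B$ of radius $r$ we define
$$
N_k=\|H_k\|,\qquad N_k(r)=\|1_BH_k1_B\|,\qquad M_k=N_k+\int_{1/k}^1N_k(r)\frac{dr}r,
$$
and we put $M_0=N_0=1$. These numbers are the same for $p$ and $p'$, and
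$$
N_k\le M_k\le(1+\log k)N_k .
$$

If $a(z)=\int e^{i\xi\cdot z}\,d\mu(\xi)$ on $\R^n$, we let $\|a\|_\cA$ be the total variation of $\mu$. This norm is submultiplicative and dilation invariant. In particular, $\|a\|_\cA\lesssim A$ if $a$ is supported in a ball of radius $t$ and $|\partial^\beta a|\le At^{-|\beta|}$ for $|\beta|\le n+1$. We denote by $aT$ the kernel $a(x-y)T(x,y)$. Only $|z|\le2$ matters here, so multipliers are tacitly cut off outside this ball. Note that $c=1-|z|^2/2$.

\begin{Lemma}\label{L:schur}
One has $\|aT\|\le\|a\|_\cA\|T\|$. If $r\ge1/k$ and $a(z)=0$ for $|z|>r$, then
$$
\|a\,kC_k\|+\|a\,\partial_iC_k\|\lesssim\|a\|_\cA N_k(4r).
$$
Moreover $N_{k-1}\lesssim N_k$.
\end{Lemma}

\proof
Multiplying a kernel by $e^{i\xi\cdot x}e^{-i\xi\cdot y}$ preserves its norm, which gives the first claim.

For the second, partition $\S$ into sets contained in balls $B$ of radius $r$ whose dilates $4B$ have bounded overlap. A function supported in $B$ is mapped to one supported in $3B$. By (\ref{eq:mean}) we have $\|1_{3B}\partial_iH_k1_B\|\lesssim kN_k(4r)$. Now apply the first claim on each piece and sum.

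The last claim follows from the second and (\ref{eq:ladder}).
\QED

The next lower bounds are modelled on known examples. The first uses the zonal function, as in \cite{So,KL}. The second uses Fefferman's argument \cite{Fe} with the lines of Keich \cite{Ke}; an improvement of this type was anticipated in \cite{KL}.

\begin{Proposition}\label{P:lower}
For $k\ge2$ one has $N_k\gtrsim k^{\delta(p)}$ and $N_k\gtrsim(\log k)^{(n-2)h_p}$.
\end{Proposition}

\proof
We may assume that $p>2$ and that $k$ is large. We have $H_k(\mathrm{sgn}\,Z_k)=Z_k\|Z_k\|_1/\|Z_k\|_2^2$. Also $\|Z_k\|_1\gtrsim k^\rho$ by (\ref{eq:szego}), and $\|Z_k\|_p\gtrsim k^{2\rho-(n-1)/p}$ by (\ref{eq:mean}). Hence $N_k\gtrsim k^{\rho-(n-1)/p}=k^{\delta(p)}$.

For the second bound we may assume $p<\infty$. Fix a small $\eps_0>0$ and choose $b=2^{-m}$ with $\eps_0/2<b\sqrt k\le\eps_0$. For $e\in\{0,1\}^m$ put
$$
l_e(t)=\sum_{i=1}^me_i2^{-i}(t-i/m).
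$$
Let $0\le t\le1/2$ and $j=\lceil mt\rceil$. The terms with $i>j$ contribute at most $3\cdot2^{-j}/m$ in modulus. So the intervals of length $b$ centred at the points $l_e(t)$ cover a set of measure $\lesssim 2^j(2^{-j}/m+b)\lesssim1/m$.

For $2\le t\le3$ these intervals are disjoint. Indeed, if $e$ and $e'$ first differ at the index $j$, then
$$
|l_e(t)-l_{e'}(t)|\ge(t-j/m)\Big(2^{-j}-\sum_{j<i\le m}2^{-i}\Big)\ge b .
$$

For each choice of $e^1,\dots,e^{n-2}$ consider the tube $\{(t,y):|y_i-l_{e^i}(t)|<b/2\ \ \forall i\}$. Map it to $\S$ by $(t,y)\mapsto(1,t,y)/|(1,t,y)|$. Let $T$ and $T'$ be the images of the parts $0\le t\le1/2$ and $2\le t\le3$. There are $b^{2-n}$ such pairs, and $|T|\asymp|T'|\asymp b^{n-2}$. The sets $T'$ are disjoint, whereas $|\bigcup T|\lesssim m^{2-n}$.

The axis of a tube is mapped into a great circle. Let $\f$ be the longitude along it, increasing with $t$. For $x\in T'$ and $y\in T$ we have
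$$
\dist(x,y)=\f(x)-\f(y)+O(b^2),
$$
and this number stays in a fixed compact subset of $(0,\pi)$. Let $U\subset T$ and $U'\subset T'$ be the subsets where, respectively, $\nu_k\f$ and $\nu_k\f-\rho\pi/2$ are within $\pi/8$ of $2\pi\mathbb Z$. Since $\partial_t\f\asymp1$, both have measure $\asymp b^{n-2}$. If $\eps_0$ is small, (\ref{eq:szego}) gives $Z_k\gtrsim k^\rho$ on $U'\times U$. Thus $H_k1_{U'}\gtrsim1$ on $U$.

By the Marcinkiewicz--Zygmund inequality and H\"older's inequality,
$$
N_k\ge N_k\Big\|\Big(\sum1_{U'}\Big)^{1/2}\Big\|_p\gtrsim\Big\|\sum1_U\Big\|_{p/2}^{1/2}\gtrsim\Big|\bigcup T\Big|^{1/p-1/2}\gtrsim m^{(n-2)h_p}.\eqno\square
$$

We turn to upper bounds. First, (BR) implies
\begin{equation}\label{eq:H}
\|H_k\|_{q\to q}\lesssim k^\eps\qquad\text{for every }\eps>0 .
\end{equation}
To see this, let $0<\eps<1$ and take $\phi\in C_c^\infty(-\frac12,\frac12)$ with $\phi(0)=1$. Then $\phi(v)=\int\psi(u)(u-v)_+^\eps\,du$, where $\psi(u)$ is a constant multiple of $\int_u^\infty(v-u)^{-\eps}\phi''(v)\,dv$. The function $\psi$ is integrable and vanishes for $u>1/2$. With $\lambda_k=k(k+n-2)$ we get
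$$
H_k=\phi\Big(\frac{-\Delta_\sigma-\lambda_k}k\Big)=k^{-\eps}\int\psi(u)\,(\lambda_k+ku+\Delta_\sigma)_+^\eps\,du ,
$$
and (\ref{eq:H}) follows. Above the critical exponent the loss $k^\eps$ can be removed.

\begin{Proposition}\label{P:removal}
If (\ref{eq:H}) holds, then $\|H_k\|_{q\to p}\lesssim k^{\delta(p)}$ for every $p>q$.
\end{Proposition}

\proof
Put $Y_x(y)=k^{-\rho}Z_k(x\cdot y)$, so that $\|Y_x\|_2\lesssim1$. Since $\rho q=n-1$, from (\ref{eq:mean}), (\ref{eq:H}) and duality we obtain
\begin{equation}\label{eq:discrete}
\Big\|\sum_{x\in X}a_xY_x\Big\|_{q'}\lesssim k^\eps(\#X)^{1/q'}
\end{equation}
whenever $|a_x|\le1$ and the points of $X$ have mutual distances $\gtrsim1/k$.

\smallskip\noindent\emph{Step 1: a single cluster.}
Let $R$ be large. Put $A(\theta)=\kappa_n(\sin\theta)^{-\rho}\chi(R^2\sin\theta)$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Let $(\theta,\omega)$ be polar coordinates about a point $x_0$. There is $K_0=K_0(n)$ such that, if $k\ge R^{K_0}$ and $x=\exp_{x_0}(\xi/\nu_k)$ with $|\xi|\lesssim R$, then
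\begin{equation}\label{eq:approx}
\big\|Y_x-A(\theta)\cos(\nu_k\theta-\xi\cdot\omega-\rho\pi/2)\big\|_{q'}\lesssim1/R .
\end{equation}
On $\{\sin\theta\le2R^{-2}\}$ this follows from H\"older's inequality, because $1/q'-1/2=1/(2n-2)$. Elsewhere it follows from (\ref{eq:szego}) and $\nu_k\dist(x,y)=\nu_k\theta-\xi\cdot\omega+O(R^4/k)$.

Let $\Xi\subset\{|\xi|\lesssim R\}$ be a $1$-separated set of at most $R$ points. Put $F(\omega)=\sum_{\xi\in\Xi}a_\xi e^{-i\xi\cdot\omega}$ with $|a_\xi|\le1$. By (\ref{eq:approx}), the corresponding sum $\sum a_\xi Y_x$ differs by $O(1)$ in $L^{q'}$ from
\begin{equation}\label{eq:cluster}
\tfrac12A(\theta)\big[e^{i(\nu_k\theta-\rho\pi/2)}F(\omega)+e^{-i(\nu_k\theta-\rho\pi/2)}F(-\omega)\big].
\end{equation}
The integral over $\pi/4\le\theta\le3\pi/4$ of the $q'$-th power of the modulus of (\ref{eq:cluster}) is $\gtrsim|F(\omega)|^{q'}$. Applying (\ref{eq:discrete}) with the auxiliary degree $\lceil R^{K_0}\rceil$ in place of $k$, we get
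\begin{equation}\label{eq:restr}
\|F\|_{L^{q'}(\S^{n-2})}\lesssim R^\eps(\#\Xi)^{1/q'}\qquad\text{for every }\eps>0 .
\end{equation}

\noindent\emph{Step 2: distant clusters.}
Let $k\ge R^{K_0}$. Let $X'=\bigcup X_i$ be a $1/k$-separated set of at most $R$ points, with $X_i\subset B(x_i,R/k)$. We claim that there is $K_1=K_1(n)\geq2$ such that, if $R^{K_1}/k\le\dist(x_i,x_j)\le1$ for $i\ne j$, then
\begin{equation}\label{eq:sparse}
\Big\|\sum_{x\in X'}a_xY_x\Big\|_{q'}\lesssim R^\eps(\#X')^{1/q'}\qquad\text{whenever }|a_x|\le1 .
\end{equation}
By (\ref{eq:cluster}) it is enough to estimate $f=\sum_ie^{i\nu_k\theta_i}B_i$ and a similar sum with opposite signs. Here $B_i=A(\theta_i)F_i(\omega_i)$, and $(\theta_i,\omega_i)$ are polar coordinates about $x_i$. Put $V=(1+\sum|B_i|^2)^{1/2}$. Then
\begin{gather*}
\int|f|^{q'}\le\Big(\int|f|^2V^{q'-2}\Big)^{q'/2}\Big(\int V^{q'}\Big)^{1-q'/2},\\
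\int|f|^2V^{q'-2}\le\int V^{q'}+\sum_{i\ne j}\Big|\int e^{i\nu_k(\theta_i-\theta_j)}B_i\overline{B_j}V^{q'-2}\Big| .
\end{gather*}
Each amplitude in the last sum has $C^1$ norm at most $R^{O(1)}$, and is supported where $\sin\theta_i,\sin\theta_j\ge R^{-2}$.

Let $\ell=\dist(x_i,x_j)$, and let $\f$ be the angle between $\omega_i$ and the direction of $x_j$. We have $\cos\theta_j=\cos\theta_i\cos\ell+\sin\theta_i\sin\ell\cos\f$. So, for fixed $\theta_i$, on the support of the amplitude
$$
\partial_\f\theta_j=\frac{\sin\theta_i\sin\ell\sin\f}{\sin\theta_j}\gtrsim R^{-2}\ell\sin\f,\qquad|\partial^2_\f\theta_j|\le R^{O(1)}\ell .
$$
We cut off the region $\sin\f\lesssim(k\ell)^{-1/3}$, and on the rest we integrate by parts once in $\f$. This bounds each cross term by $R^{O(1)}(k\ell)^{-1/3}$, with an exponent $O(1)$ that depends only on $n$. For $K_1$ large, the cross terms add up to at most $1$. Since $q'\le2$, it follows that
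$$
\int|f|^{q'}\lesssim\int V^{q'}\le1+\sum_i\int|B_i|^{q'} .
$$
Now (\ref{eq:restr}) gives (\ref{eq:sparse}).

\smallskip\noindent\emph{Step 3: level sets.}
Let $\|g\|_q=1$ and $u(x)=\int gY_x=k^{-\rho}H_kg(x)$. Then $|u|\lesssim1$. Let $X$ be a $1/k$-separated subset of $\{|u|>\lambda\}$ with $m$ points. We show that for every $\eta>0$
\begin{equation}\label{eq:level}
\lambda\lesssim m^{2\eta-1/q}.
\end{equation}
We may assume that $m$ is large and, keeping a fixed proportion of the points, that $X$ has diameter at most $1$. For every $X'\subseteq X$ there are unimodular $a_x$ with $\lambda\,\#X'\le\|\sum_{X'}a_xY_x\|_{q'}$.

Put $J=\lceil1/\eta\rceil$, $R_0=m$ and $R_{j+1}=R_j^{K_1}$. If $k\le R_J^{K_0}$, then $k$ is at most a fixed power of $m$. In this case (\ref{eq:level}) follows from (\ref{eq:discrete}) with $\eps$ small.

Otherwise let $n_j(x)=\#(X\cap B(x,R_j/k))$. For each $x\in X$ there is $j<J$ with $n_{j+1}(x)\le m^\eta n_j(x)$, and at least $m/J$ points share the same $j$. Among these points choose a maximal $R_{j+1}/k$-separated family $(x_i)$. Put $X'=X\cap\bigcup B(x_i,R_j/k)$. Then
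$$
m/J\le\sum_in_{j+1}(x_i)\le m^\eta\,\#X' .
$$
By (\ref{eq:sparse}) with $R=R_j$ we have $\lambda\lesssim R_j^\eps(\#X')^{-1/q}$. For small $\eps$ this gives (\ref{eq:level}).

Taking $X$ maximal, we conclude that $|\{|u|>\lambda\}|\lesssim k^{1-n}\lambda^{-p_1}$ for every $p_1>q$. Since $u$ is bounded, $\|u\|_p\lesssim k^{-(n-1)/p}$ for $p>q$.
\QED

\begin{Proposition}\label{P:upper}
Let $k\ge2$ and $p\ne2$.
\begin{itemize}
\item[(i)] If $h_p>1/(n+1)$, then $M_k\lesssim k^{\delta(p)}$.
\item[(ii)] If $n=3$ and $h_p\le1/4$, then $M_k\lesssim(\log k)^{h_p}$.
\item[(iii)] Assume (\ref{eq:H}). Then $M_k\lesssim k^{\delta(p)}$ if $\delta(p)>0$, and $M_k\lesssim k^\eps$ for every $\eps>0$ if $\delta(p)\le0$.
\end{itemize}
\end{Proposition}

\proof
Let $p>2$. Suppose that $\|H_k\|_{p_1\to p}\lesssim k^{\delta(p)}$ for some $p_1<p$. Then H\"older's inequality gives $N_k(r)\lesssim k^{\delta(p)}r^{(n-1)(1/p_1-1/p)}$, and so $M_k\lesssim k^{\delta(p)}$. Such a $p_1$ exists for $p>2(n+1)/(n-1)$ by \cite[Theorem 1.2]{KL}. Under (\ref{eq:H}) it exists for all $p>q$, by Proposition \ref{P:removal}. For $2<p\le q$ we interpolate (\ref{eq:H}) with $L^2$. This proves (i) and (iii).

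For (ii) we use H\"ormander's theorem \cite[Theorem 1.2]{Ho}. Let $a\in C_c^\infty(\R^2\times\R)$, and let $\Phi$ be a smooth real phase with $\det(\partial_y\nabla_x\Phi,\partial_y^2\nabla_x\Phi)\ne0$ on the support of $a$. Then, for $r>4$,
$$
\Big\|\int e^{i\lambda\Phi(\cdot,y)}a(\cdot,y)g(y)\,dy\Big\|_r\lesssim\lambda^{-2/r}\Big(\frac r{r-4}\Big)^{1/4}\|g\|_{r/(r-3)} .
$$
The constant is uniform over compact families of phases and amplitudes. The choice $r=4+1/\log(2+\lambda)$ bounds the $L^4\to L^4$ norm by a multiple of $\lambda^{-1/2}\log^{1/4}(2+\lambda)$.

Let $p=4$. By the parity of $Z_k$, it suffices to treat a smooth cutoff of $Z_k$ to $\theta=\dist(x,y)\le2\pi/3$. The part $\theta\lesssim1/k$ has norm $O(1/k)$. We split the rest into smooth dyadic pieces $\theta\asymp t$, with $1/k\le t\lesssim1$. In each piece, the error term of (\ref{eq:szego}) has $L^1$ norm $O(t)$.

We localize the main term and rescale by $t$. It becomes $k^{1/2}t^{3/2}$ times oscillatory integrals on $\R^2$ with phases $\pm\nu_kt\,\Phi_t$, where
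$$
\Phi_t(x,y)=t^{-1}\dist(\exp tx,\exp ty),\qquad|x-y|\asymp1 .
$$
These phases are smooth in $t$ down to $t=0$. After a finite partition of unity, we freeze one coordinate of $y$ so that $y$ moves transversally to the geodesics from $x$. Then $\nabla_x\Phi_t$ runs along the unit cotangent circle with nonzero speed, which is H\"ormander's condition.

By Minkowski's inequality in the frozen variable, the piece has norm $\lesssim t(\log k)^{1/4}$. Summing over $t\lesssim r$ gives $N_k(r)\lesssim r(\log k)^{1/4}$ for $1/k\le r\le\pi$. Interpolation with $L^2$ gives $N_k(r)\lesssim r^{4h_p}(\log k)^{h_p}$ for $2<p\le4$, and (ii) follows.
\QED

\section{Rellich inequalities in $L^p$}\label{S:Lp}

From now on $k\ge0$ is an index with $|\nu_k^2-\tau^2|=d$. Thus $k+1\asymp\tau+1$ and $d\lesssim k+1$. Also $\tau-\nu_k\le2/3$, and $|\tau-\nu_k|\le2/3$ if $k\ge1$.

\begin{Theorem}\label{T:main}
Let $n\ge3$, $1\le p\le\infty$ and $\alpha\in\R$. Then
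\begin{equation}\label{eq:main}
\frac d{N_k\log(k+2)}\lesssim\frac d{M_k}\lesssim\cR_p(\alpha)\lesssim\frac d{N_k}.
\end{equation}
Moreover, if $d>0$, then
\begin{equation}\label{eq:main2}
\Big|\frac1{\cR_p(\alpha)}-\frac{N_k}d\Big|\lesssim\frac{M_k}{k+1}.
\end{equation}
\end{Theorem}

By (\ref{eq:main2}), the quantity $d/N_k$ is asymptotically the exact constant when $d\log(k+2)=o(k+1)$.

\begin{Theorem}\label{T:order}
Let $1\le p\le\infty$. The following estimates hold uniformly in $\alpha\in\R$.
\begin{itemize}
\item[(i)] If $n=2$, then $\cR_p(\alpha)\asymp d$.
\item[(ii)] If $n\ge3$ and $\delta(p)>0$, then $\cR_p(\alpha)\asymp d\,(2+\tau)^{-\delta(p)}$.
\item[(iii)] If $n=3$ and $\delta(p)\le0$, then $\cR_p(\alpha)\asymp d\,(\log(2+\tau))^{-h_p}$.
\item[(iv)] If $n\ge4$ and $\delta(p)\le0$, then for every $\eps>0$
$$
d\,(2+\tau)^{-\eps}\lesssim\cR_p(\alpha)\lesssim d\,(\log(2+\tau))^{-(n-2)h_p}.
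$$
\end{itemize}
The estimate {\rm(BR)} is used only for the lower bounds with $n\ge4$ and $0<h_p\le1/(n+1)$.
\end{Theorem}

\subsection{The Emden--Fowler transform}

As in \cite{CM,MSS}, we write $u(x)=|x|^{2-\alpha/2-n/p}\,w(\pm\log|x|,x/|x|)$. With the appropriate sign, the Rellich quotient becomes $\|Pw\|_p/\|w\|_p$ on $\R\times\S$, where
$$
P=D^2-(\partial_s-\tau)^2 .
$$
We also put $Q=D^2-\tau^2$. Testing with $\psi(s/T)\phi(\sigma)$ and letting $T\to\infty$ shows that each Rellich constant is at most $\|Q\phi\|_p/\|\phi\|_p$, for every admissible $\phi$. In particular $\cR_p(\alpha)\le d$.

Let $n\ge3$. If $\nu_j\ne\tau$, then on functions with values in $\cH_j$ the operator $P$ is inverted by convolution with
$$
g_j(s)=\frac{e^{\tau s}}{2\nu_j}\big(e^{-\nu_j|s|}-1_{\{\nu_j<\tau\}}e^{-\nu_js}\big).
$$
This function has constant sign, and $\|g_j\|_1=|\nu_j^2-\tau^2|^{-1}$. Put
$$
[s]=2|\sinh(s/2)|,\qquad W=2\cosh s-2c=[s]^2+|z|^2,\qquad E_m=W^{-\rho}-\sum_{j\le m}e^{-\nu_js}C_j .
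$$
The generating function of the $C_j$ gives $W^{-\rho}=\sum_je^{-\nu_j|s|}C_j$ for $s\ne0$. Therefore
\begin{equation}\label{eq:Gsharp}
G^\sharp:=\sum_{j\ne k}g_jZ_j=\frac{e^{\tau s}}{2\rho}\big(E_{k-1}-e^{-\nu_k|s|}C_k\big),
\end{equation}
and $G^\sharp=e^{\tau s}E_k/(2\rho)$ for $s>0$. The singularity $W^{-\rho}$ is integrable, and the series shows that $G^\sharp$ decays exponentially in $s$. Thus $G^\sharp\in L^1(\R\times\S)$, uniformly for bounded $\tau$. Projecting on each $\cH_j$, we find
\begin{equation}\label{eq:repr}
w-H_kw=G^\sharp*Pw
\end{equation}
for compactly supported $w\in W^{2,\infty}(\R\times\S)$.

If $d>0$, we put $G=G^\sharp+g_kZ_k$, so that $w=G*Pw$. Conversely, let $f$ be a finite sum of products of a function in $C_c^\infty(\R)$ and a spherical harmonic. Then $G*f$ solves $Pw=f$ and decays exponentially with its derivatives, so it can be truncated. Such functions $f$ suffice to compute the norm of convolution with $G$, also for $p=\infty$. Hence
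\begin{equation}\label{eq:norm}
1/\cR_p(\alpha)=\|G*\|_{L^p(\R\times\S)\to L^p(\R\times\S)} .
\end{equation}

\begin{Lemma}\label{L:identity}
For $m\ge1$ put
\begin{equation}\label{eq:B}
\cB_m(s)=(m+1)C_{m+1}-(m+2\rho)e^{-s}C_m=(m+2\rho)(c-e^{-s})C_m+z\cdot\nabla_xC_m .
\end{equation}
Then, for $x\ne y$ and $s\in\R$,
\begin{gather}
-(W\partial_s+\rho W_s)E_m=e^{-\nu_ms}\cB_m(s),\label{eq:ode}\\
e^{\nu_ms}E_m(s)=W(s)^{-\rho}\int_0^\infty e^{-\nu_mv}\,W(s+v)^{\rho-1}\cB_m(s+v)\,dv .\label{eq:int}
\end{gather}
\end{Lemma}

\proof
The two forms of $\cB_m$ agree by (\ref{eq:ladder}). The operator $W\partial_s+\rho W_s$ annihilates $W^{-\rho}$. It maps $e^{-\nu_js}$ to
$$
2\nu_jc\,e^{-\nu_js}-je^{-\nu_{j-1}s}-(j+2\rho)e^{-\nu_{j+1}s}.
$$
Since $2\nu_jcC_j=(j+1)C_{j+1}+(j+2\rho-1)C_{j-1}$, the sum over $j\le m$ telescopes to (\ref{eq:ode}). To obtain (\ref{eq:int}), multiply by $W^{\rho-1}$ and integrate from $s$ to $+\infty$, where $W^\rho E_m\to0$.
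\QED

\begin{Lemma}\label{L:remainder}
One has $\int_\R\|G^\sharp(s)\|\,ds\lesssim M_k/(k+1)$.
\end{Lemma}

\proof
We may assume $k\ge3$. Put $\ell(s)=1+\log_+(1/|s|)$. By (\ref{eq:B}), the kernel $W(s)^{\rho-1}\cB_m(s)$ is obtained from $(m+2\rho)C_m$ and $\partial_iC_m$ through the multipliers
$$
W(s)^{\rho-1}(c-e^{-s})\qquad\text{and}\qquad W(s)^{\rho-1}z_i .
$$
Let $s\ge-1$, and cut these multipliers off smoothly to $|z|\lesssim r$, where $r\lesssim1$. We decompose dyadically in $|z|$ between $[s]$ and $r$. Since $|1-e^{-s}|\lesssim[s]$ and $2\rho\ge1$, their $\cA$ norms are
\begin{equation}\label{eq:wiener}
\lesssim(r+[s])^{2\rho-1}\ell(s/r).
\end{equation}
For $|s|\ge1$ and fixed $b\in\R$ we have $\|W(s)^b\|_\cA\lesssim e^{b|s|}$. Thus Lemma \ref{L:schur} gives, for $m=k-1,k$ and all $s\ne0$,
\begin{equation}\label{eq:Bbound}
\|W(s)^{\rho-1}\cB_m(s)\|\lesssim N_k\,e^{\rho|s|}\min\{1,e^{-s}\}\,\ell(s).
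\end{equation}

\noindent\emph{The region $|s|\ge1$.} For $s\ge1$, (\ref{eq:int}) and (\ref{eq:Bbound}) yield
$$
\|e^{\tau s}E_k(s)\|\lesssim k^{-1}N_ke^{(\tau-\nu_k-1)s}\le k^{-1}N_ke^{-s/3}.
$$
For $s\le-1$ we use $m=k-1$ and $s+|s+v|\le v$ to get
$$
\|e^{\tau s}E_{k-1}(s)\|\lesssim N_k\,e^{s/3}\int_0^\infty e^{-(k-1)v}\ell(s+v)\,dv .
$$
Both bounds have integral $\lesssim N_k/k$. So does the last term in (\ref{eq:Gsharp}), because $\|C_k\|\asymp N_k/k$.

\smallskip\noindent\emph{The region $|s|\le1$.} Here $2\rho G^\sharp-e^{\tau s}E_k$ is a bounded multiple of $C_k$, so it is enough to consider $e^{\tau s}E_k$. Take a smooth partition of unity $\beta_0+\sum_r\beta_r$ in the variable $(s,z)$. The function $\beta_0$ is supported in $|(s,z)|\lesssim1/k$. The function $\beta_r$ is supported in $r/2\le|(s,z)|\le2r$, for dyadic $r$ with $1/k\le r\le4$.

On the support of $\beta_0$ we have $|e^{\tau s}E_k|\lesssim W^{-\rho}+k^{2\rho}$. So this part has $L^1$ norm $O(k^{-2})$.

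For the other parts, $\|\beta_r(s,\cdot)W(s)^{-\rho}\|_\cA\lesssim r^{-2\rho}$. If $|s|\le\min\{1,2r\}$ and $v\ge0$, then
$$
r+[s+v]\lesssim(r+v)e^{v/2}\le r(1+kv)e^{v/2}.
$$
By (\ref{eq:int}), (\ref{eq:wiener}) and Lemma \ref{L:schur},
\begin{align*}
\int_{-1}^1\|\beta_re^{\tau s}E_k\|\,ds&\lesssim N_k(8r)\int_0^\infty e^{-kv}(1+kv)^{2\rho-1}\,\frac1r\int_{-2r}^{2r}\ell\Big(\frac{s+v}r\Big)\,ds\,dv\\
&\lesssim\frac{N_k(8r)}k .
\end{align*}
Finally, $\sum_rN_k(8r)\lesssim M_k$ because $N_k(\cdot)$ is nondecreasing.
\QED

\subsection{Proof of Theorem \ref{T:main}}

If $d=0$, then $\cR_p(\alpha)=0$, so let $d>0$. Convolution with $g_kZ_k$ has norm exactly $N_k/d$, since $g_k$ has constant sign. Thus (\ref{eq:main2}) follows from (\ref{eq:norm}) and Lemma \ref{L:remainder}. As $d\lesssim k+1$, it implies the lower bounds in (\ref{eq:main}).

It remains to show that $N_k\lesssim Kd$, where $K=1/\cR_p(\alpha)$. For bounded $k$ this follows from $\cR_p(\alpha)\le d$. So let $\tau=\nu_m+\vartheta$ with $m\ge1$ and $0<\vartheta<1$. Then $k\in\{m,m+1\}$ and $G=e^{\tau s}E_m/(2\rho)$.

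We test (\ref{eq:norm}) with $e^{i\xi s}\psi(s/T)\phi(\sigma)$ and let $T\to\infty$. This gives $\|\int e^{-i\xi s}G(s)\,ds\|\le K$ for every real $\xi$. Hence
\begin{equation}\label{eq:transfer}
\Big\|\int\psi(s)G(s)\,ds\Big\|\le K\|\psi\|_{\cA}\qquad\text{for all }\psi\in C_c^\infty(\R).
\end{equation}
Put $X_+=(m+1)C_{m+1}$ and $X_-=(m+2\rho)C_m$. For $\psi\in C_c^\infty(\R\setminus\{0\})$, (\ref{eq:ode}) and an integration by parts give
\begin{equation}\label{eq:weak}
X_+\int\psi e^{\vartheta s}-X_-\int\psi e^{(\vartheta-1)s}=2\rho\int\big[(\tau\psi+\psi')W+(1-\rho)\psi W_s\big]G\,ds .
\end{equation}

Fix $0\le\psi_0\in C_c^\infty(-2,-1)$ with $\int e^u\psi_0(u)\,du=1$, and take $\psi(s)=e^s\psi_0(\vartheta s)$. The bracket in (\ref{eq:weak}) is then a combination of the functions
$$
e^{ls}\psi_0(\vartheta s)\quad\text{and}\quad e^{ls}\psi_0'(\vartheta s),\qquad l=0,1,2,
$$
some of them multiplied by $c$, with coefficients $O(k)$. These functions are supported in $s\le-1$. So their $\cA$ norms are bounded uniformly in $\vartheta$. By (\ref{eq:transfer}) and Lemma \ref{L:schur}, the right-hand side of (\ref{eq:weak}) has norm at most $AkK$, with $A=A(n)$.

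The left-hand side equals $\vartheta^{-1}(bX_+-X_-)$, with $0\le b\le e^{-1/\vartheta}\le\vartheta/2$. The choice $\psi(s)=e^{-s}\psi_0((\vartheta-1)s)$ is symmetric. We obtain
$$
\|X_-\|\le\vartheta\big(AkK+\tfrac12\|X_+\|\big),\qquad\|X_+\|\le(1-\vartheta)\big(AkK+\tfrac12\|X_-\|\big).
$$
Adding these inequalities gives $\|X_\pm\|\lesssim kK$. Substituting back, we find $N_m\lesssim kK\vartheta$ and $N_{m+1}\lesssim kK(1-\vartheta)$. Therefore $N_k\lesssim kK|\tau-\nu_k|\le Kd$.
\QED

\subsection{Proof of Theorem \ref{T:order}}

For $p=2$ we have $\cR_2(\alpha)=d$ by \cite{CM}. For $p\neq2$, parts (ii)--(iv) follow from Theorem \ref{T:main} and Propositions \ref{P:lower} and \ref{P:upper}.

Let $n=2$ and $\tau\notin\mathbb Z$. With $\zeta=\tau-i\xi$, the inverse of $P$ has symbol
$$
\frac1{j^2-\zeta^2}=\frac1{2\zeta}\Big(\frac1{j-\zeta}+\frac1{-j-\zeta}\Big),\qquad(\xi,j)\in\R\times\mathbb Z .
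$$
The factor $1/\zeta$ is the transform of a function of $s$ with $L^1$ norm $1/\tau$. Summing a geometric series shows that the kernel of $1/(j-\zeta)$ has modulus
$$
\frac{e^{(\tau-\lceil\tau\rceil)s}}{|1-e^{-s+i\theta}|}.
$$
Its integral is $\lesssim1/\dist(\tau,\mathbb Z)$. Hence $\cR_p(\alpha)\gtrsim\tau\,\dist(\tau,\mathbb Z)\gtrsim d$. Together with $\cR_p(\alpha)\le d$, this proves (i).
\QED

\begin{Remark}\label{R:converse}
By (\ref{eq:main}), the lower bound in (ii) implies $N_k\lesssim k^{\delta(p)}$. If it holds for all $p>q$, interpolation with $L^2$ gives (\ref{eq:H}). So statement (ii) is equivalent to (\ref{eq:H}), and (\ref{eq:H}) is the only consequence of {\rm(BR)} that we use.
\end{Remark}

\section{Applications of Theorem \ref{T:main}}\label{S:appl}

In this section $n\ge3$. By (\ref{eq:repr}) and Lemma \ref{L:remainder},
\begin{equation}\label{eq:absent}
\|w\|_p\lesssim\frac{M_k}{k+1}\|Pw\|_p\qquad\text{if }H_kw=0 .
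\end{equation}
The statements below depend on (BR) in the same range as Theorem \ref{T:order}.

\subsection{Half-spaces in the Navier case}

\begin{Theorem}
Parts (ii)--(iv) of Theorem \ref{T:order} hold for $\cR^N_p(\R^n_+;\alpha)$, with $d$ replaced by $d_+=\min_{j\ge1}|\nu_j^2-\tau^2|$.
\end{Theorem}

\proof
Write $\cR^+=\cR^N_p(\R^n_+;\alpha)$. Odd reflection gives $\cR^+\ge\cR_p(\alpha)$, and odd harmonics give $\cR^+\le d_+$. If $k=0$, then $d_+\asymp1$ and (\ref{eq:absent}) applies to odd functions, so $\cR^+\asymp1$.

Let $k\ge1$, so that $d_+=d\le|\gamma|$. We show that $\cR^+\lesssim\cR_p(\alpha)$. For $w\in C_c^2(\R\times\S)$ and $e\in\S$, let $w_e$ be the odd part of $w$ with respect to $e^\perp$. Then $\cR^+\|w_e\|_p\le\|Pw\|_p$. The same bound holds for the average $\overline w$ of $w_e$ over $e$.

By Schur's lemma, the map $w\mapsto\overline w$ acts on $\cH_j$ as a scalar. Taking traces, this scalar is the fraction of the dimension of $\cH_j$ occupied by odd harmonics, namely $j/(2j+n-2)$. Thus
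$$
w=H_0w+2\overline w+(n-2)\sum_{j\ge1}j^{-1}H_j\overline w .
$$
The last operator equals $\int_0^1(\Pi_t-H_0)\,dt/t$, where $\Pi_t=\sum t^jH_j$ is the Poisson operator, so it is bounded on $L^p$. Also $\|H_0w\|_p\le\|Pw\|_p/|\gamma|$ and $\cR^+\le|\gamma|$. Hence $\cR^+\|w\|_p\lesssim\|Pw\|_p$.
\QED

\subsection{Cones in the Dirichlet case}

The next result applies in particular to all open convex cones other than $\R^n$.

\begin{Theorem}
Let $\Sigma\ne\emptyset$ be open with $\Sigma\cap(-\Sigma)=\emptyset$, and let $q<p\le\infty$. Then
$$
\cR^D_p(\cC_\Sigma;\alpha)\asymp(2+\tau)^{1-\delta(p)}\qquad\text{for all }\alpha\in\R,
$$
with constants that depend only on $n$, $p$ and $\Sigma$.
\end{Theorem}

\proof
If $w$ is supported in $\R\times\Sigma$, then $w(s,\sigma)-(-1)^kw(s,-\sigma)$ has the same quotient and is annihilated by $H_k$. So the lower bound follows from (\ref{eq:absent}) and Proposition \ref{P:upper}.

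For the upper bound we may take $\tau$ large. In polar coordinates about $x_0\in\Sigma$, for $\theta<\pi/2$, let $\phi(\theta)$ be the mean of $(\cos\theta+i\omega_1\sin\theta)^{\tau-\rho}$ over $\omega\in\S^{n-2}$. This is an average of homogeneous harmonic functions, so $Q\phi=0$. Moreover $|\phi|\ge1/2$ on a ball of radius $\asymp1/\tau$ about $x_0$. Since
$$
|\cos\theta+i\omega_1\sin\theta|^2=1-(1-\omega_1^2)\sin^2\theta,
$$
we have $|\phi|+\tau^{-1}|\phi'|\lesssim\tau^{-\rho}$ on compact subsets of $(0,\pi/2)$.

Let $\chi$ be a fixed cutoff, equal to $1$ near $x_0$ and supported in a small ball inside $\Sigma$. Then $\|Q(\chi\phi)\|_p\lesssim\tau^{1-\rho}$ and $\|\chi\phi\|_p\gtrsim\tau^{-(n-1)/p}$. The quotient is therefore $\lesssim\tau^{1-\delta(p)}$.
\QED

\section{The Dirichlet constant in $L^2$}\label{S:clamped}

Here $n\ge2$ and $p=2$, so $2\tau=|\alpha-2|$. Constants may depend on $\Sigma$. No regularity of $\Sigma$ is required.

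\begin{Theorem}\label{T:clamped}
Let $\Sigma\subseteq\S$ be open and nonempty, and write $\mu_D=\mu_D(\cC_\Sigma;\alpha)$.
\begin{itemize}
\item[(i)] If $\Sigma$ contains no great circle, then
$$
\frac{\pi^2}{L(\overline\Sigma)^2}\le\liminf_{|\alpha|\to\infty}\frac{\mu_D}{\alpha^2}\le\limsup_{|\alpha|\to\infty}\frac{\mu_D}{\alpha^2}\le\frac{\pi^2}{L(\Sigma)^2}.
$$
\item[(ii)] If $\Sigma$ contains a great circle, then $d\le\sqrt{\mu_D}\le d+O(e^{-b|\alpha|})$ for some $b>0$.
\end{itemize}
\end{Theorem}

If $\Sigma$ is convex and $\overline\Sigma$ lies in an open hemisphere, both lengths in (i) equal $\mathrm{diam}\,\Sigma$. They also agree for all but countably many members of any family $(\Sigma_a)$ with $\overline{\Sigma_a}\subset\Sigma_{a'}$ for $a<a'$. The lower bound is proved with the coherent states $(x_1+ix_2)^j$, familiar from spectral asymptotics on spheres \cite{Ur}.

\medskip
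\proof
Since $|\nu^2-(\tau-i\xi)^2|\ge|\nu^2-\tau^2|$ for real $\nu$ and $\xi$, the Fourier transform in $s$ gives the reduction of \cite{CM}:
$$
\sqrt{\mu_D}=\inf\big\{\|Q\phi\|_2\ :\ \phi\in C_c^2(\Sigma),\ \|\phi\|_2=1\big\}\ge d .
$$
We write $\zeta=x_1+ix_2=|\zeta|e^{it}$ on $\S$.

\smallskip\noindent\emph{Upper bounds.}
Let $\chi$ be a smooth function of $|\zeta|$, equal to $1$ near $|\zeta|=1$ and supported in $|\zeta|>1-\eps$. In case (ii) we rotate the great circle to $\{|\zeta|=1\}$ and take $\phi=\chi\zeta^k$. The terms containing derivatives of $\chi$ are exponentially small, while $\|\phi\|_2\gtrsim k^{-\rho/2}$. This proves (ii).

In case (i), let $\{|\zeta|=1,\ 0\le t\le\ell\}$ be an arc in $\Sigma$; necessarily $\ell<2\pi$. Put $\kappa=\tau-\rho$. Near the arc, $\zeta^\kappa$ is harmonic and homogeneous of degree $\kappa$, so $Q\zeta^\kappa=0$. For $\psi\in C_c^\infty(0,\ell)$ we have
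$$
Q(\psi(t)\zeta^\kappa)=-|\zeta|^{-2}(2i\kappa\psi'+\psi'')\zeta^\kappa .
$$
For small $\eps$, the function $\phi=\chi\psi\zeta^\kappa$ is supported in $\Sigma$, and it gives
$$
\limsup_{\tau\to\infty}\frac{\sqrt{\mu_D}}{2\tau}\le(1-\eps)^{-2}\frac{\|\psi'\|_2}{\|\psi\|_2}.
$$
We let $\eps\to0$, minimize over $\psi$, and let $\ell\to L(\Sigma)$.

\smallskip\noindent\emph{A transform.}
Put $b_j=(\dim\cH_j)^{1/2}/\|\zeta^j\|_2$, and define
$$
T\phi(g)=\sum_jb_j\int_\S\phi(x)\,\overline{\zeta(g^{-1}x)}^{\,j}\,dx,\qquad g\in O(n).
$$
By the Schur orthogonality relations, $T$ is an isometry of $L^2(\S)$ into $L^2(O(n))$. Let $r_t$ be the rotation by $t$ in the $(x_1,x_2)$ plane. For $\phi\in\cH_j$ we have $T\phi(gr_t)=e^{ijt}T\phi(g)$.

Since $\|\zeta^j\|_2^2=j!\,\Gamma(n/2)/\Gamma(j+n/2)$, the sequence $b_j$ has a full asymptotic expansion in the powers $j^{3\rho/2-l}$, $l=0,1,\dots$. So its $m$-th differences are $O(j^{3\rho/2-m})$. Multiplying by $(1-\zeta)^m$, we see that $\Psi(\zeta)=\sum b_j\zeta^j$ extends smoothly to $\{|\zeta|\le1\}\setminus\{1\}$.

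Let $\Sigma_\eps$ be the open $\eps$-neighbourhood of $\Sigma$, and let $\phi\in C_c^2(\Sigma)$. For almost every $g$ with $ge_1\notin\Sigma_\eps$, Abel summation gives $T\phi(g)=\int\phi\,\overline{\Psi(\zeta(g^{-1}x))}\,dx$. The second factor is bounded in $C^2$ near $\overline\Sigma$, uniformly in $g$. Writing $\tau^2\phi=D^2\phi-Q\phi$ and integrating by parts, we get
\begin{equation}\label{eq:outside}
|T\phi(g)|\lesssim\tau^{-2}(\|\phi\|_2+\|Q\phi\|_2)\qquad\text{if }ge_1\notin\Sigma_\eps .
\end{equation}

\noindent\emph{Lower bound.}
We may assume $L(\overline\Sigma)<\infty$. By compactness, $L_\eps:=L(\Sigma_{2\eps})$ tends to $L(\overline\Sigma)$ as $\eps\to0$. Fix a small $\eps$. Let $\phi\in C_c^2(\Sigma)$ with $\|\phi\|_2=1$ and $\|Q\phi\|_2=2\tau K$. By the upper bound we may assume $K=O(1)$.

Let $\phi_0$ be the sum of the components $H_j\phi$ with $|\nu_j-\tau|\le\sqrt\tau$. Then
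$$
\|\phi-\phi_0\|_2=O(\tau^{-1/2}),\qquad\|(D-\tau)\phi_0\|_2\le K+O(\tau^{-1/2}).
$$
By (\ref{eq:outside}), the $L^2$ norm of $T\phi_0$ on $\{ge_1\notin\Sigma_\eps\}$ is $O(\tau^{-1/2})$.

Take $\chi\in C_c^\infty(\Sigma_{2\eps})$ with $\chi=1$ on $\Sigma_\eps$, and put
$$
f_g(t)=e^{-i(\tau-\rho)t}\,T\phi_0(gr_t).
$$
Then $|f_g'(t)|=|T((D-\tau)\phi_0)(gr_t)|$. The curve $t\mapsto gr_te_1$ is a unit speed geodesic, and it meets $\Sigma_{2\eps}$ in intervals of length at most $L_\eps$. On each of these intervals we apply the one-dimensional Poincar\'e inequality to $\chi(gr_te_1)f_g(t)$. We then sum over one period and integrate in $g$. Both $1-\chi$ and $\nabla\chi$ vanish on $\Sigma_\eps$, so we obtain
$$
\frac\pi{L_\eps}\big(1-O(\tau^{-1/2})\big)\le K+O(\tau^{-1/2}).
$$
Letting $\tau\to\infty$ and then $\eps\to0$ completes the proof.
\QED

\end{document}
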